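\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\LM}{\overline{\mathrm{LM}}}
\newcommand{\M}{\overline{\mathrm{M}}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\hG}{\hat{\mathbb{G}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\RHom}{R\mathrm{Hom}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Derived category of the Losev--Manin space]
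{Derived category of the Losev--Manin space: a~short proof of the
Castravet--Tevelev theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castravet and Tevelev found an equivariant full exceptional collection,
counted by derangements, in the cuspidal block of the derived category of
the Losev--Manin space. We give a short proof of their theorem.
Exceptionality is read off from the lexicographic order on binary words.
Fullness follows by removing one-point components from boundary strata,
one at a time.
\end{abstract}

\maketitle

\section{Introduction}

The Losev--Manin space compactifies configurations of $n$ points on
$\bG_m$ up to scaling. It has two kinds of symmetry: the points can be
relabelled, and they can be inverted. Being an iterated blow-up of a
projective space along smooth toric centers, it has a full exceptional
collection, but the blow-up model does not respect the inversion.
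Castravet and Tevelev \cite{CT} constructed a collection which respects
all the symmetries. Their theorem is used in \cite{CTH}, and through that
paper in the construction of an $S_n$-invariant full exceptional
collection on $\M_{0,n}$ \cite{CTII}. The purpose of this note is to
reprove it in a few pages.

\medskip

We work over an arbitrary field. For a non-empty set $N$ with $n$
elements, $\LM_N$ parametrizes stable chains of $\PP^1$'s with a point $0$
on the first component, a point $\infty$ on the last one, and smooth points
labelled by $N$, which may collide with each other but not with $0$ or
$\infty$ \cite{LM}. The group $S_2\times S_N$ acts on it. The generator of
$S_2$, the \emph{Cremona involution}, exchanges $0$ and $\infty$.

An ordered partition $N=N_1\sqcup\ldots\sqcup N_t$ into non-empty parts
determines a closed \emph{stratum}
$$Z=Z_{N_1,\ldots,N_t}\simeq\LM_{N_1}\times\ldots\times\LM_{N_t},$$
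whose general point is a chain with the markings $N_u$ on its $u$-th
component. The boundary divisors are $\de_S=Z_{S,N\setminus S}$ for
$\emptyset\ne S\subsetneq N$. Given sheaves $F_u$ on $\LM_{N_u}$, we write
$$F_1*\ldots*F_t=(\iota_Z)_*(F_1\boxtimes\ldots\boxtimes F_t),$$
where $\iota_Z$ is the inclusion of $Z$. This product is associative and
exact in each argument. We use the same notation for a divisor class and
its line bundle, and we omit braces around one-element sets.

\begin{defn}[\cite{CT}]\label{defG}
Let $n\ge2$, and let $\pi_i:\LM_N\to\LM_{N\setminus i}$ forget the
marking~$i$. The \emph{cuspidal block} $D^b_{cusp}(\LM_N)$ consists of the
objects $E\in D^b(\LM_N)$ with $R\pi_{i*}E=0$ for all $i\in N$. Put
$$G_a=a\psi_0-\sum_{0<|S|<a}(a-|S|)\,\de_S\in\Pic\LM_N .$$
The collection $\hG_N$ consists of the sheaves
$G_{a_1}^\vee*\ldots*G_{a_t}^\vee$, for all strata $Z_{N_1,\ldots,N_t}$
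with every $k_u=|N_u|$ at least $2$, and all $1\le a_u\le k_u-1$.
\end{defn}

\begin{thm}[{\cite[Theorem~1.10]{CT}}]\label{main}
For $n\ge2$, the sheaves of $\hG_N$ form a full exceptional collection in
$D^b_{cusp}(\LM_N)$. This collection is equivariant under $S_2\times S_N$,
and its length is the number $!n$ of derangements of~$N$.
\end{thm}

We obtain the same order as in \cite{CT}, namely the lexicographic order
on the sequences $(a_1,-k_1,a_2,-k_2,\ldots)$. The idea of our proof of
fullness is already visible on a surface.

\begin{ex}
For $n=3$ the boundary is a hexagon of lines and
$\hG_N=\{G_1^\vee,G_2^\vee\}$. Let $E$ be a cuspidal object with no
morphisms, in any degree, from $G_1^\vee$ or $G_2^\vee$. By adjunction it
has none from pull-backs under the conic bundles $\pi_i$ either. The
sequences
$$0\to G_1^\vee\to\pi_i^*\cO(-1)\to\cO_{\de_i}(-1)\to0$$
and their Cremona images show that it has none from $\cO_\de(-1)$, for
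each side $\de$ of the hexagon. A vertex $p$ is the node of a fiber
$\de\cup\de'$ of some $\pi_i$, and
$$0\to\cO_\de(-1)\oplus\cO_{\de'}(-1)\to\cO_{\de\cup\de'}\to\cO_p\to0$$
shows that $E$ has none from $\cO_p$. So $\Supp E$ avoids the vertices.
It then meets each side in a finite set, which must be empty because
$\cO_\de(-1)$ would detect it. Hence $\Supp E$ is a finite subset of the
torus, and for the same reason it is empty.
\end{ex}

In general we enlarge $\hG_N$ by allowing one-element parts $N_u$. Then
every stratum carries a line bundle from the enlarged collection, and this
alone forces the enlarged collection to detect all non-zero objects
(Lemma~\ref{detect}). A sheaf with a part $\{i\}$ is a quotient of a
pull-back under $\pi_i$, and the kernel is built from sheaves with fewer
one-element parts (Lemma~\ref{crucial}). Fullness follows by induction on
the number of such parts. For exceptionality we label the sheaves of
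$\hG_N$ by binary words, in such a way that passing to a Koszul resolution
can only increase the word.

\medskip

The proof of fullness in \cite[\S5]{CT} is a double induction over a
family of auxiliary blow-ups $X^r_N$ of projective spaces. It uses Orlov's
theorems on blow-ups and projective bundles, and a long computation of the
cones of certain adjunction maps. None of this is needed here, and neither
is the inclusion--exclusion decomposition of \cite[\S3]{CT}. The binary
words replace the base change argument and the case analysis of
\cite[Lemmas 4.8 and 4.9]{CT}.

We do keep several elementary ideas from \cite{CT}, and prove them again
in the form we need. Lemma~\ref{acyclic} is a special case of their
Lemma~4.6. The filtration in Lemma~\ref{filtration} is the one behind their
Lemma~5.21. Cutting the universal chain over a stratum into its components,
as we do for Lemma~\ref{crucial}, is the last step in the proof of their
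Lemma~5.14. The count of objects is also theirs. Describing divisors by set
functions is the usual language of generalized permutohedra \cite{Po}, and
Lemma~\ref{detect} is a standard kind of support argument. What is new is
the induction on one-element parts, which makes these ingredients suffice,
and the argument with words.

\begin{rmk}
Sanchez \cite{Sa} constructed a different invariant full exceptional
collection in $D^b_{cusp}(\LM_N)$. It is strong and consists of line
bundles indexed by Schubert matroids. His proof uses the
coherent--constructible correspondence, exact complexes attached to
polytopes, and contractibility of differences of polytopes. We do not use
his results. For invariant collections in the Cox category of an arbitrary
projective toric variety, see \cite{EHLZ}.
\end{rmk}

The geometry of $\LM_N$ that we use is listed at the start of
\S\ref{bundles}. General facts on derived categories can be found in
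\cite{Huy}.

\section{Line bundles on the Losev--Manin space}\label{bundles}

The following description of $\LM_N$ is standard \cite{LM,Ka,BB}.

\begin{itemize}
\item[(A)] It is a smooth projective toric variety, and the strata are its
orbit closures. Two divisors $\de_R$ and $\de_S$ meet only if $R$ and $S$
are nested. On $\de_S\simeq\LM_S\times\LM_{N\setminus S}$, the divisor
$\de_R$ cuts out $\de_R$ in the first factor if $R\subsetneq S$, and
$\de_{R\setminus S}$ in the second factor if $R\supsetneq S$.

\item[(B)] For each $i\in N$ we have $\psi_0=\sum_{S\not\ni i}\de_S$ and
$\psi_\infty=\sum_{S\ni i}\de_S$. The class $\psi_\infty$ defines a
morphism $q:\LM_N\to\PP^{n-1}$. It is the iterated blow-up of the proper
transforms of the subspaces $\{x_i=0\text{ for }i\in S\}$, in the order of
decreasing $|S|$, and $\de_S$ is the divisor produced by~$S$.

\item[(C)] For $n\ge2$, the map $\pi_i$ is the universal chain over
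$\LM_{N\setminus i}$. In particular it is flat and $R\pi_{i*}\cO=\cO$. The
sections $0$ and $\infty$ are $\de_i$ and $\de_{N\setminus i}$, and
$\pi_i^*\de_R=\de_R+\de_{R\cup i}$.
\end{itemize}

\begin{notn}
Set $\de_\emptyset=-\psi_0$ and $\de_N=-\psi_\infty$. For an
integer-valued function $f$ on the set of all subsets of $N$, let
$$[f]=\sum_{R\subseteq N}f(R)\,\de_R\in\Pic\LM_N .$$
By (B), $[f]=0$ if $f$ is \emph{affine}, that is, of the form
$f(R)=c+\sum_{i\in R}c_i$. Subtracting the constant $a$ from the function
below, we see that
$$G_a=[R\mapsto\min(|R|,a)]\qquad(1\le a\le n).$$
In particular $G_n=\cO$.
\end{notn}

\begin{lemma}\label{rules}
For functions $f$ on subsets of $N$ and $g$ on subsets of $N\setminus i$,
$$[f]|_{\de_S}=[R\mapsto f(R)]\boxtimes[R\mapsto f(S\cup R)],\qquad
\pi_i^*[g]=[R\mapsto g(R\setminus i)].$$
\end{lemma}

\begin{proof}
Both sides of each formula are additive in the function and vanish if it
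is affine. So we can assume that $f$ vanishes on $\emptyset$, $S$, $N$ and
that $g$ vanishes on $\emptyset$, $N\setminus i$. Now apply (A) and (C).
\end{proof}

\begin{notn}
For $\la\in\ZZ^n$ let $L(\la)=[R\mapsto\la_1+\ldots+\la_{|R|}]$. This is
additive in $\la$. We write vectors of zeros and ones as words, so that
$G_a=L(1^a0^{n-a})$. By Lemma~\ref{rules},
\begin{equation}\label{cut}
L(\la)|_{Z_{N_1,\ldots,N_t}}=L(\la^1)\boxtimes\ldots\boxtimes L(\la^t),
\end{equation}
where $\la^1,\ldots,\la^t$ are the consecutive segments of $\la$ of lengths
$|N_1|,\ldots,|N_t|$.
\end{notn}

\begin{lemma}\label{acyclic}
If $\nu\in\{0,1\}^n$ is non-zero and $\nu_1=0$, then $R\Gamma(L(\nu))=0$.
\end{lemma}

\begin{proof}
Put $m_j=\nu_1+\ldots+\nu_j$, so that $0\le m_j<j$. We have
$$L(\nu)=q^*\cO(-m_n)\otimes
\cO\Big(\sum_{\emptyset\ne S\subsetneq N}m_{|S|}\,\de_S\Big).$$
A blow-up $p$ of a smooth center of codimension $c$, with exceptional
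divisor $D$, satisfies $Rp_*\cO(mD)=\cO$ for $0\le m<c$. In (B), the center
producing $\de_S$ has codimension $|S|$ and lies in no earlier exceptional
divisor. Pushing forward one blow-up at a time gives
$Rq_*L(\nu)=\cO_{\PP^{n-1}}(-m_n)$. This has no cohomology, as
$1\le m_n\le n-1$.
\end{proof}

\begin{lemma}\label{filtration}
Let $i\in N$ and $1\le a\le n-1$. The line bundle
$(\pi_i^*G_a^\vee)(-\de_i)$ on $\LM_N$ has a filtration whose quotients are
$G_a^\vee$ and the sheaves
$$G_{s-1}^\vee*G_{a-s+1}^\vee\quad\text{on }\de_S,\qquad
i\in S,\quad 2\le s=|S|\le a.$$
If $a\le n-2$ or $a=1$, all these quotients belong to $\hG_N$.
\end{lemma}

\begin{proof}
For $1\le s\le a$, let $D_s$ be the union of the divisors $\de_S$ with
$i\in S$ and $|S|=s$. They are pairwise disjoint. By Lemma~\ref{rules},
$$\pi_i^*G_a+D_1+\ldots+D_s=[f_s],\qquad
f_s(R)=\begin{cases}|R|&\text{if }|R|\le s,\\
\min(|R\setminus i|,a)&\text{if }|R|>s.\end{cases}$$
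Since $f_a(R)=\min(|R|,a)$, we get a filtration
$$G_a^\vee=[f_a]^\vee\subset\ldots\subset[f_1]^\vee
=(\pi_i^*G_a^\vee)(-\de_i)$$
in which $[f_{s-1}]^\vee/[f_s]^\vee=[f_{s-1}]^\vee|_{D_s}$. If $i\in S$ and
$|S|=s\ge2$, then
\begin{align*}
f_{s-1}(R)&=\min(|R|,s-1)&&\text{for }R\subseteq S,\\
f_{s-1}(S\cup R)&=s-1+\min(|R|,a-s+1)&&\text{for }R\subseteq N\setminus S.
\end{align*}
So $[f_{s-1}]|_{\de_S}=G_{s-1}\boxtimes G_{a-s+1}$ by Lemma~\ref{rules}.
For the last claim, note that $1\le a-s+1\le|N\setminus S|-1$ when
$a\le n-2$, and that $G_1^\vee$ is the only quotient when $a=1$.
\end{proof}

\section{The exceptional collection $\hG_N$}\label{exceptional}

In this section we prove everything in Theorem~\ref{main} except fullness.

\begin{lemma}\label{count}
The collection $\hG_N$ has $!n$ members and is preserved by
$S_2\times S_N$.
\end{lemma}

\begin{proof}
A member of $\hG_N$ is specified by an ordered partition together with one
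of $k-1$ choices for each part of size $k$. The exponential generating
function for a single part is
$B=\sum_{k\ge2}(k-1)x^k/k!=1-(1-x)e^x$. For the whole collection it is
therefore $1/(1-B)=e^{-x}/(1-x)$, the generating function of derangements.

Relabelling the markings permutes the strata and preserves each $G_a$. The
Cremona involution reverses the order of the factors in a product, and
sends $\de_R$ to $\de_{N\setminus R}$ for all $R\subseteq N$. It sends
$G_a$ to $G_{n-a}$, because $\min(n-|R|,a)-\min(|R|,n-a)=a-|R|$ is affine.
\end{proof}

\begin{lemma}\label{cusp}
Every sheaf in $\hG_N$ is cuspidal.
\end{lemma}

\begin{proof}
If $i\in N_u$ and $|N_u|\ge2$, the restriction of $\pi_i$ to
$Z_{N_1,\ldots,N_t}$ is the forgetful map on the $u$-th factor and the
identity on the others. So $R\pi_{i*}$ kills $F_1*\ldots*F_t$ whenever it
kills $F_u$, and it suffices to show that $R\pi_{i*}G_a^\vee=0$ for
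$1\le a\le n-1$.

We use induction on $n$. As $\de_i$ is a section and $R\pi_{i*}\cO=\cO$, we
have $R\pi_{i*}\cO(-\de_i)=0$. Hence $R\pi_{i*}$ kills
$(\pi_i^*G_a^\vee)(-\de_i)$. By induction it kills the quotients
$G_{s-1}^\vee*G_{a-s+1}^\vee$ in Lemma~\ref{filtration}, since $i\in S$ and
$2\le s<n$ (for $n=2$ there are none). So it kills $G_a^\vee$.
\end{proof}

\begin{notn}
The \emph{word} of the sheaf $G_{a_1}^\vee*\ldots*G_{a_t}^\vee\in\hG_N$ is
$$\la=1^{a_1}0^{k_1-a_1}\ldots1^{a_t}0^{k_t-a_t}\in\{0,1\}^n.$$
All exponents are positive, so $\la$ determines the numbers $a_u$ and
$k_u$. We order binary words lexicographically, with $0<1$. On words of
sheaves this is the lexicographic order on $(a_1,-k_1,a_2,-k_2,\ldots)$.

The divisors $\Delta_j=\sum_{|S|=j}\de_S$, for $1\le j\le n-1$, are smooth
and cross normally. We have $\Delta_j=L(\alpha_j)$, where
$\alpha_j=e_j-e_{j+1}\in\ZZ^n$. Put
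$$A(\la)=\{j:\la_j=0,\ \la_{j+1}=1\},\qquad
Y_\la=\bigcap_{j\in A(\la)}\Delta_j,\qquad \cT_\la=L(-\la)|_{Y_\la}.$$
Then $A(\la)=\{k_1,\,k_1+k_2,\,\ldots,\,k_1+\ldots+k_{t-1}\}$, and $Y_\la$
is the disjoint union of all strata with parts of sizes $k_1,\ldots,k_t$.
By \eqref{cut}, $\cT_\la$ is the direct sum of all sheaves in $\hG_N$ with
word~$\la$.
\end{notn}

\begin{prop}\label{order}
Ordered by their words, the sheaves of $\hG_N$ form an exceptional
collection. Different sheaves with the same word are orthogonal.
\end{prop}

\begin{proof}
Let $\la$ be the word of a sheaf in $\hG_N$. We claim that
\begin{equation}\label{vanish}
\RHom(L(-\mu),\cT_\la)=R\Gamma(Y_\la,L(\mu-\la))=0
\quad\text{for all binary words }\mu>\la .
\end{equation}
Cut both words into segments of lengths $k_1,\ldots,k_t$, and let $u$ be
the first index with $\mu^u\ne\la^u$. At the first position where the words
differ, $\la$ has a~$0$. Since $\la^u=1^{a_u}0^{k_u-a_u}$, the segment
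$\mu^u$ also begins with $1^{a_u}$. So $\mu^u-\la^u$ is a non-zero binary
word beginning with $0$. The claim now follows, on each component of
$Y_\la$, from \eqref{cut}, Lemma~\ref{acyclic} and the K\"unneth formula.

Now let $\mu\ge\la$ be the word of a sheaf in $\hG_N$. The Koszul
resolution of $\cT_\mu$ is made of the line bundles $L(-\mu_J)$, where
$$\mu_J=\mu+\sum_{j\in J}\alpha_j,\qquad J\subseteq A(\mu).$$
The vector $\mu_J$ is obtained from $\mu$ by turning some of the subwords
$01$, which never overlap, into $10$. So it is a binary word, and
$\mu_J>\mu$ unless $J=\emptyset$. By \eqref{vanish},
$$\RHom(\cT_\mu,\cT_\la)=0\quad\text{if }\mu>\la,\qquad
\RHom(\cT_\la,\cT_\la)\simeq R\Gamma(Y_\la,\cO).$$
Strata are toric, so the last complex is concentrated in degree $0$, with
one dimension for each summand of $\cT_\la$. It is therefore spanned by
the identity maps of these summands.
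\end{proof}

\begin{rmk}
The collection is also equivariant in the stronger sense that it consists
of orthogonal orbits of linearized sheaves. Let $h(\cT)$ be the maximal
length of a chain of distinct sheaves of $\hG_N$ ending in $\cT$, with
non-zero $\RHom$ from each to the next. The function $h$ is invariant, and
by Proposition~\ref{order} it increases along such chains. Ordering by $h$
thus makes every orbit a block of orthogonal objects. The stabilizer of
$\cT=(\iota_Z)_*\cL$ fixes the point of $Z$ where the markings within each
$N_u$ coincide. Normalizing the isomorphisms $g^*\cL\simeq\cL$ to be the
identity at that point gives a linearization.
\end{rmk}

\section{Fullness of the exceptional collection $\hG_N$}\label{fullness}

\begin{defn}
A \emph{test sheaf} on $\LM_N$ is a product $P_1*\ldots*P_t$ on an
arbitrary stratum $Z_{N_1,\ldots,N_t}$, where $P_u=\cO$ if $|N_u|=1$, and
otherwise $P_u=G_{a_u}^\vee$ with $1\le a_u\le|N_u|-1$. Its \emph{defect}
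is the number of one-element parts $N_u$.
\end{defn}

The test sheaves of defect $0$ are the members of $\hG_N$, and every
stratum is the support of some test sheaf. We need two lemmas.

\begin{lemma}\label{detect}
Let $X$ be a smooth projective toric variety and $0\ne E\in D^b(X)$. Let
$Z$ be minimal among the orbit closures meeting $\Supp E$. Then
$\RHom((\iota_Z)_*\cL,E)\ne0$ for every line bundle $\cL$ on $Z$.
\end{lemma}

\begin{proof}
By Grothendieck duality \cite[\S3.4]{Huy}, this complex is $R\Gamma(Z,F)$,
where
$$F=L\iota_Z^*E\otimes\cL^\vee\otimes\det\mathcal{N}_{Z/X}\,[-\codim Z].$$
The support of $F$ is the non-empty projective set $Z\cap\Supp E$. By
minimality it lies in the open orbit of $Z$, which is affine, so it is
finite. Hence $H^p(Z,F)=\Gamma(Z,\mathcal{H}^p(F))$ for all $p$, and one of
these groups is non-zero.
\end{proof}

\begin{lemma}\label{crucial}
Let $n\ge2$, and let $\cT$ be a test sheaf on $\LM_N$ of defect $d>0$.
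There are a marking $i\in N$, a coherent sheaf $\overline{\cT}$ on
$\LM_{N\setminus i}$ and a surjection $\pi_i^*\overline{\cT}\to\cT$ whose
kernel has a finite filtration by test sheaves of defect less than $d$.
\end{lemma}

Before proving Lemma~\ref{crucial}, we deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
Only fullness remains. The subcategory generated by the exceptional
collection $\hG_N$ is admissible \cite[\S1.4]{Huy}, and by Lemma~\ref{cusp}
it lies in the cuspidal block. So it is enough to show that a cuspidal
object $E$ with $\RHom(\cT,E)=0$ for all $\cT\in\hG_N$ is zero. Since
$\pi_i$ is flat and $E$ is cuspidal,
$$\RHom(\pi_i^*\overline{\cT},E)=\RHom(\overline{\cT},R\pi_{i*}E)=0$$
for every $\overline{\cT}$. By Lemma~\ref{crucial} and induction on the
defect, $\RHom(\cT,E)=0$ for all test sheaves $\cT$. These include a line
bundle on every stratum, so $E=0$ by Lemma~\ref{detect}.
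\end{proof}

\begin{proof}[Proof of Lemma~\ref{crucial}]
Choose a one-element part $\{i\}$, and let $M_1,\ldots,M_t$ be the other
parts, in their order. For some $0\le v\le t$ we have
$$\cT=P_1*\ldots*P_v*\cO_{\LM_{\{i\}}}*P_{v+1}*\ldots*P_t .$$
Put $\overline{\cT}=P_1*\ldots*P_t$. This is a test sheaf of defect $d-1$
on $\LM_{N\setminus i}$, supported on $\overline Z=Z_{M_1,\ldots,M_t}$.

The sheaf $\pi_i^*\overline{\cT}$ is a line bundle on the universal chain
$C=\pi_i^{-1}(\overline Z)$. The scheme $C$ is reduced, being flat with
reduced fibers over a smooth base. It has irreducible components
$C_1,\ldots,C_t$ and sections $\sigma_0,\ldots,\sigma_t$ given by
$$C_u=Z_{M_1,\ldots,M_u\cup i,\ldots,M_t},\qquad
\sigma_u=Z_{M_1,\ldots,M_u,\{i\},M_{u+1},\ldots,M_t}.$$
The two ends of $C_u$ are $\sigma_{u-1}$ and $\sigma_u$, and the only
intersections between components are $C_u\cap C_{u+1}=\sigma_u$. The
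restriction of $\pi_i^*\overline{\cT}$ to $\sigma_v$ is $\cT$. This gives
the required surjection.

To filter its kernel, build $C$ from $\sigma_v$ by attaching one component
at a time: first $C_{v+1},\ldots,C_t$, and then $C_v,\ldots,C_1$. Each new
component $C_u$ meets the preceding union in one of its two ends, say
$\sigma$. This holds scheme-theoretically, since unions of strata are
locally unions of coordinate subspaces. So the ideal of the preceding union
in the new one is $\cO_{C_u}(-\sigma)$. Tensoring with
$\pi_i^*\overline{\cT}$, we obtain a filtration of the kernel with
quotients
\begin{equation}\label{pieces}
P_1*\ldots*P_{u-1}*(\pi_i^*P_u)(-\de)*P_{u+1}*\ldots*P_t,
\qquad 1\le u\le t,
\end{equation}
where $\de\subset\LM_{M_u\cup i}$ is $\de_i$ if $u>v$ and $\de_{M_u}$ if
$u\le v$.

Now $P_u=G_a^\vee$, where either $1\le a\le|M_u|-1$ or $a=|M_u|=1$. By
Lemma~\ref{filtration}, $(\pi_i^*P_u)(-\de_i)$ is filtered by members of
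$\hG_{M_u\cup i}$. The same holds for $(\pi_i^*P_u)(-\de_{M_u})$, because
the Cremona involution commutes with $\pi_i$, exchanges $\de_i$ and
$\de_{M_u}$, and permutes both the possible $P_u$ and the members of
$\hG_{M_u\cup i}$. Members of $\hG_{M_u\cup i}$ have no one-element parts.
Substituting them into \eqref{pieces} therefore gives test sheaves of
defect at most $d-1$.
\end{proof}

\end{document}
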